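\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{mthm}{Theorem}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Csix}{\mathrm{C}(6)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Xh}{\widehat X}
\DeclareMathOperator{\Stab}{Stab}

\title{Strict $\Csix$ groups and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munro and Wise proved that a group with a proper cocompact action on a simply-connected strict $\Csix$ complex is hyperbolic relative to maximal virtually $\Z^2$ subgroups. We give a short proof that uses neither systolic complexes nor an isolated flats theorem. We cone off the hexagonal planes and derive a linear isoperimetric inequality for the resulting complex from Euler's formula.
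\end{abstract}

\maketitle

\section{Introduction}

Small-cancellation theory studies a group by applying Euler's formula to disc diagrams \cite{LS}. In a reduced diagram over a $\mathrm C(n)$ complex, every interior $2$-cell has at least $n$ sides. When $n=7$ this forces a linear isoperimetric inequality, so finitely presented $\mathrm C(7)$ groups are hyperbolic \cite{GerstenShort}. When $n=6$ a diagram can contain large portions of the hexagonal tiling, and Ivanov and Schupp showed that these are the only obstruction to hyperbolicity \cite{IS}.

Munro and Wise \cite{MunroWise} introduced a condition lying between $\Csix$ and $\mathrm C(7)$. Informally, a complex is \emph{strict $\Csix$} if six pieces may cover the boundary of a $2$-cell, but never with an overlap. Their main result is the following.

\begin{mthm}[\ref{thm:main}]
\label{mthm}
Suppose a group $G$ has a proper cocompact action on a simply-connected strict $\Csix$ complex $X$. Then $G$ is hyperbolic relative to finitely many virtually $\Z^2$ subgroups, each of which is a maximal virtually abelian subgroup of $G$.
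\end{mthm}

The proof in \cite{MunroWise} uses Greendlinger's Lemma for disc and annular diagrams to show that the hexagonal planes in $X$, called \emph{honeycombs}, are coarsely isolated. It then passes to the nerve of $X$, which is systolic by work of Wise \cite{Wise, OP}, and matches the flats of the nerve with the honeycombs. Relative hyperbolicity finally comes from Elsner's theorem on systolic complexes with isolated flats \cite{Elsner}, an analogue of the theorem of Hruska and Kleiner \cite{HK}.

We give a direct proof that needs none of these steps. The only substantial results we quote are van Kampen's Lemma and the fact that a linear isoperimetric inequality implies hyperbolicity. The route through the nerve also applies to non-strict $\Csix$ complexes that are assumed to have isolated flats. We do not treat that variant, or the convex core theorems of \cite{MunroWise}.

The idea is as follows. Consider a disc diagram whose boundary consists of $n$ paths, each a single edge or a path that is free to move in a honeycomb. Minimize the diagram. By strictness, a $2$-cell meets a movable side only along pieces, so the $2$-cells along these sides have at least six sides, just as interior ones do. Euler's formula then bounds both the curvature and the number of boundary arcs linearly in $n$, however long the movable sides were. Far from the curvature and the boundary, the diagram lies in honeycombs, and those regions can be coned off.

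In Section~\ref{sec:classical}, we fix notation and record the form of Euler's formula that we use.

In Section~\ref{sec:strict}, we prove the bound just described (Lemma~\ref{lem:count}). Its case $n=1$ shows that honeycombs embed. The section also contains short proofs of several properties of honeycombs found by Munro and Wise: Lemmas~\ref{lem:strict}, \ref{lem:absorb}, \ref{lem:rigid} and \ref{lem:stab} and Corollary~\ref{cor:embed} have counterparts in \cite[\S\S2--3]{MunroWise}. They also use diagrams with movable sides, to prove a Helly property.

In Section~\ref{sec:cone}, we prove the isoperimetric inequality (Theorem~\ref{thm:linear}) and deduce Theorem~\ref{mthm}. Counting the $2$-cells near curvature, and obtaining flats by compactness, is the method of Ivanov and Schupp \cite{IS}; see also Olshanskii and Sapir \cite{OS}. Our argument is a relative version of theirs. Coning off goes back to Farb \cite{Farb} and Bowditch \cite{Bowditch}, and was applied to relators in small-cancellation theory by Gruber and Sisto \cite{GruberSisto}.

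\section{Classical small-cancellation}
\label{sec:classical}

\subsection*{\S\ Pieces and diagrams}

Complexes are combinatorial $2$-complexes, and maps between them are combinatorial. The attaching map $\partial R\to X$ of a $2$-cell $R$ is its \emph{boundary cycle}, and is assumed to be an immersion. We write $|P|$ for the length of a path or cycle.

\begin{definition}
A nontrivial immersed path $P\to X$ is a \emph{piece} if it has lifts $P\to\partial R_1$ and $P\to\partial R_2$ such that no isomorphism $\partial R_1\to\partial R_2$ over $X$ carries the first lift to the second. We allow $R_1=R_2$.
\end{definition}

\begin{definition}
A \emph{disc diagram} $D$ is a compact contractible complex embedded in $S^2$. It is \emph{trivial} if it is a point. Its \emph{boundary path} $\partial D$ runs once around the open disc $S^2-D$. A closed path in $X$ \emph{bounds} $D\to X$ if it is the image of $\partial D$.
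\end{definition}

For the following, see \cite[\S2]{McW} or \cite[ch.~V]{LS}.

\begin{lemma}[van Kampen's Lemma]
\label{lem:vK}
Every closed path in a simply-connected complex $X$ bounds a disc diagram $D\to X$. If $D$ has the fewest possible $2$-cells, then it is reduced: a path in $D$ that runs between two $2$-cells, or between a $2$-cell and itself, maps to a piece.
\end{lemma}

\subsection*{\S\ Euler's formula}

\begin{definition}
Let $D$ be a nontrivial disc diagram in which at least one vertex of $\partial D$ is \emph{marked}. A \emph{node} is a vertex that is marked or has degree different from $2$. The nodes cut the $1$-skeleton of $D$ into paths called \emph{arcs}. Let $d(v)$ be the degree of a node $v$. Let $d(R)$ be the number of arcs in the boundary cycle of a $2$-cell $R$, and let $b$ be the number of arcs in $\partial D$, both counted with multiplicity.
\end{definition}

\begin{lemma}
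\label{lem:euler}
Summing over the $2$-cells $R$ and the nodes $v$ of $D$, we have
\[
b+\sum_R\big(d(R)-6\big)+2\sum_v\big(d(v)-3\big)=-6.
\]
\end{lemma}

\begin{proof}
Suppose there are $n_0$ nodes, $n_1$ arcs and $n_2$ $2$-cells. Then $b+\sum d(R)=2n_1$ and $\sum d(v)=2n_1$. So the left side equals $-6(n_0-n_1+n_2)=-6$.
\end{proof}

\section{Strict small-cancellation}
\label{sec:strict}

\subsection*{\S\ Strict $\Csix$ and honeycombs}

\begin{definition}[\cite{MunroWise}]
A complex is \emph{strict $\Csix$} if no immersed path $P\to\partial R$ with $|P|>|\partial R|$ is a concatenation of six or fewer pieces.
\end{definition}

From now on, $X$ is a simply-connected strict $\Csix$ complex.

\begin{lemma}
\label{lem:strict}
No boundary cycle $\partial R$ is a concatenation of fewer than six pieces. If $\partial R$ is a concatenation of six pieces, then prolonging one of them by an edge of $\partial R$ gives a path that is not a piece.
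\end{lemma}

\begin{proof}
If $\partial R=P_1\cdots P_k$ with $k\leq5$, then $P_1\cdots P_kP_1$ violates the definition. If $\partial R=P_1\cdots P_6$ and $P_6e$ is a piece, then so does $P_1\cdots P_5(P_6e)$. The other prolongations are symmetric.
\end{proof}

We find it convenient to define honeycombs as graphs, and not to assume that they embed.

\begin{definition}
Let $F$ be a subdivision of the $1$-skeleton of the regular hexagonal tiling of the plane. Its trivalent vertices are \emph{corners}, the subdivided edges are \emph{hexsides}, and the cycles bounding tiles are \emph{hexagons}. Two hexagons are \emph{adjacent} if they share exactly one hexside. An \emph{extended hexside} is an immersed path consisting of a hexside and one more edge; it lies on a unique hexagon.

A \emph{honeycomb} is a map $F\to X$ that restricts on each hexagon to the boundary cycle of a $2$-cell.
\end{definition}

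\begin{lemma}
\label{lem:extended}
A honeycomb $F\to X$ is an immersion, and no extended hexside maps to a piece.
\end{lemma}

\begin{proof}
Any two edges at a vertex of $F$ are consecutive in some hexagon, so $F\to X$ is an immersion. Let $s$ be the hexside shared by hexagons $H$ and $H'$. An isomorphism $H\to H'$ over $X$ fixing $s$ would give the same image to the two other edges at an end of $s$, which is impossible for an immersion. So every hexside maps to a piece, and Lemma~\ref{lem:strict} applies to every hexagon.
\end{proof}

\begin{lemma}
\label{lem:absorb}
Let $F\to X$ be a honeycomb. Let $Q\to X$ be a nontrivial immersed path that is not a piece and has lifts to both $F$ and $\partial R$. Then some isomorphism over $X$ from $\partial R$ onto a hexagon of $F$ matches these two lifts.
\end{lemma}

\begin{proof}
The lift $Q\to F$ has a nontrivial subpath $Q'$ that lies on a hexagon $H$ and does not map to a piece. Indeed, if the interior of $Q$ passes through at most one corner, take $Q'=Q$. Otherwise, take $Q'$ to be an extended hexside. Since $Q'$ is not a piece, an isomorphism $\partial R\to H$ over $X$ matches the two lifts of $Q'$. It matches the two lifts of $Q$ because $F\to X$ is an immersion.
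\end{proof}

\subsection*{\S\ Taut diagrams}

\begin{definition}
An \emph{$n$-gon} is a closed path $Q_1\cdots Q_n$ in $X$, with $n\geq1$, in which each \emph{side} $Q_i$ is declared to be fixed or movable. A \emph{fixed} side is a single edge. A \emph{movable} side comes with a lift to a honeycomb $F_i$. Replacing these lifts by other paths in the $F_i$ with the same endpoints gives an \emph{equivalent} $n$-gon.

Among all disc diagrams bounded by $n$-gons in a given equivalence class, a diagram is \emph{taut} if it has the fewest $2$-cells and, subject to that, the fewest edges. We mark the endpoints of the sides.
\end{definition}

Every equivalence class has a taut diagram, by Lemma~\ref{lem:vK}. The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:count}
Let $D$ be a nontrivial taut diagram for an $n$-gon with $m$ fixed sides. Then $d(v)\geq3$ for each unmarked node $v$, and $d(R)\geq6$ for each $2$-cell $R$ that contains no fixed side. Moreover,
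\begin{equation}
\label{eq:count}
b+\sum_{d(R)>6}\big(d(R)-6\big)+2\sum_{d(v)>3}\big(d(v)-3\big)\ \leq\ 4n+5m-6.
\end{equation}
\end{lemma}

\begin{proof}
Suppose an unmarked vertex has degree $1$. Boundary cycles of $2$-cells are immersed, so it is the tip of a backtrack in a movable side $Q_i$. The lift of $Q_i$ also backtracks there, since $F_i\to X$ is an immersion. Deleting the edge contradicts tautness. Thus unmarked nodes have degree at least $3$.

Suppose $R$ contains no fixed side, and write $\partial R=AS^{-1}$ where $A$ is an arc. We claim that $A$ maps to a piece. If $A$ has a $2$-cell on both sides, this is Lemma~\ref{lem:vK}. Otherwise $A$ is a subpath of a movable side $Q_i$. If $A$ is not a piece, then by Lemma~\ref{lem:absorb}, $S$ lifts to a path in $F_i$ with the same endpoints as the lift of $A$. Delete the interiors of $R$ and $A$ from $D$, and replace $A$ by $S$ in $Q_i$. This gives a diagram with fewer $2$-cells for an equivalent $n$-gon, a contradiction. The claim follows, so $d(R)\geq6$ by Lemma~\ref{lem:strict}.

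Hence the only negative terms on the left side of Lemma~\ref{lem:euler} come from at most $n$ marked nodes, each contributing at least $-4$, and at most $m$ $2$-cells, each contributing at least $-5$. This gives \eqref{eq:count}.
\end{proof}

\begin{corollary}
\label{cor:embed}
Every honeycomb $F\to X$ is an embedding.
\end{corollary}

\begin{proof}
Suppose two distinct vertices of $F$ have the same image. A path joining them in $F$ gives a $1$-gon with no fixed side, and its taut diagram is nontrivial. Then \eqref{eq:count} gives $0\leq-2$. So the immersion $F\to X$ is injective on vertices, and hence injective.
\end{proof}

\subsection*{\S\ Intersections and stabilizers}

We now identify each honeycomb with its image, a subgraph of $X$. This subgraph determines the hexagons, as they are the embedded cycles containing exactly six corners.

\begin{lemma}
\label{lem:rigid}
Let $F$ and $F'$ be honeycombs.
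\begin{enumerate}
\item If two adjacent hexagons of $F$ lie in $F'$, then $F=F'$.
\item If $F\neq F'$, then each embedded path in $F\cap F'$ lies on a hexagon of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:extended} and \ref{lem:absorb}, a hexagon of $F$ with an extended hexside in $F'$ is a hexagon of $F'$.

(1) The two given hexagons are therefore hexagons of $F'$. So is each hexagon of $F$ adjacent to both of them, since it has two consecutive hexsides in $F'$. Repeating this, every hexagon of $F$ is a hexagon of $F'$. By symmetry, $F=F'$.

(2) An embedded path in $F$ that lies on no hexagon turns in opposite directions at two consecutive corners. It then contains extended hexsides of two adjacent hexagons. If the path lies in $F'$, then so do these hexagons, and $F=F'$ by (1).
\end{proof}

From now on, $G$ acts properly and cocompactly on $X$. Thus $X$ is locally finite and has finitely many orbits of cells. Fix $L\geq1$ with $|\partial R|\leq L$ for every $2$-cell $R$.

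\begin{lemma}
\label{lem:stab}
Each edge of $X$ lies in finitely many honeycombs. There are finitely many $G$-orbits of pairs $(F,e)$, where $e$ is an edge of a honeycomb $F$. Each $\Stab(F)$ is virtually $\Z^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}(1), a honeycomb containing $e$ is determined by a hexagon containing $e$ together with an adjacent hexagon. Local finiteness leaves finitely many possibilities. This proves the first claim, and the second follows by cocompactness.

In particular, $\Stab(F)$ has finitely many orbits of edges in $F$. So it acts cocompactly on the regular hexagonal tiling, and the kernel of this action is finite by properness. The image contains a finite-index group of translations isomorphic to $\Z^2$. Finally, a finite-by-$\Z^2$ group is virtually $\Z^2$.
\end{proof}

\section{Coning off the honeycombs}
\label{sec:cone}

\subsection*{\S\ Deep $2$-cells}

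\begin{definition}
In a planar complex, a \emph{step} passes from a $2$-cell to a \emph{neighbor}, that is, a $2$-cell sharing an edge with it. Let $B_k$ be the union of the tiles of the hexagonal tiling that are within $k$ steps of a base tile. A \emph{$k$-patch} is defined in the same way as a honeycomb, with $B_k$ in place of the whole tiling.
\end{definition}

\begin{lemma}
\label{lem:compact}
There exists $r\geq1$ such that the restriction of any $r$-patch to $B_1$ extends to a honeycomb.
\end{lemma}

\begin{proof}
Otherwise, for each $j$ there is a $j$-patch whose restriction to $B_1$ does not extend. After translating by $G$ and passing to a subsequence, these patches all agree on a corner of the base tile. For each $k$, only finitely many $k$-patches take this value at that corner, since $X$ is locally finite and hexagons have length at most $L$. So a diagonal subsequence is eventually constant on each $B_k$. Its limit is a honeycomb that agrees with some of the patches on $B_1$, a contradiction.
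\end{proof}

\begin{definition}
Fix $r$ as in Lemma~\ref{lem:compact}, and let $D$ be a nontrivial taut diagram for an $n$-gon. A $2$-cell $R$ of $D$ is \emph{regular} if it is disjoint from $\partial D$, it has $d(R)=6$, and all of its nodes have degree $3$. It is \emph{deep} if every $2$-cell within $r$ steps of $R$ is regular, and \emph{shallow} otherwise.
\end{definition}

\begin{lemma}
\label{lem:shallow}
$D$ has at most $27(L+1)^rn$ shallow $2$-cells.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, a $2$-cell $R$ that is not regular contains a node of $\partial D$, or has $d(R)>6$, or contains a node with $d(v)>3$. There are at most $b$ nodes on $\partial D$. A node lies on at most $3$ $2$-cells if $d(v)\leq3$, and on at most $d(v)\leq4(d(v)-3)$ otherwise. So the number of $2$-cells that are not regular is at most three times the left side of \eqref{eq:count}, hence at most $27n$. Each $2$-cell has at most $L$ neighbors, so at most $(L+1)^r$ $2$-cells lie within $r$ steps of it.
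\end{proof}

\begin{lemma}
\label{lem:deep}
Each deep $2$-cell $R$ can be assigned a honeycomb $F(R)$ containing the image of $\partial R$, so that $F(R)=F(R')$ whenever $R$ and $R'$ are deep and intersect.
\end{lemma}

\begin{proof}
We map $B_r$ to $D$ one tile at a time, ring by ring and in cyclic order within each ring. Each tile will go to a regular $2$-cell, preserving orientation and sending its six sides to the six arcs. The base tile goes to $R$.

A later tile $T$ meets the union of the earlier tiles in a path $s_1\cdots s_k$ of consecutive sides. Let $R_T$ be the $2$-cell on the far side of the image of $s_1$. Two earlier tiles meet at the corner between $s_j$ and $s_{j+1}$, and they fill two of the three sectors at a trivalent node of $D$. The third sector lies between the images of $s_j$ and $s_{j+1}$. Hence $\partial R_T$ runs along the image of all of $s_1\cdots s_k$. If $T$ is in ring $t\leq r$, then it neighbors a tile in ring $t-1$, so $R_T$ is within $t$ steps of $R$. Thus $R_T$ is regular, and we can send $T$ to $R_T$.

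Subdividing and composing with $D\to X$ gives an $r$-patch. Let $F(R)$ be a honeycomb extending its restriction to $B_1$. For each neighbor $R'$ of $R$, the images of $\partial R$ and $\partial R'$ are adjacent hexagons of $F(R)$. Distinct deep $2$-cells $R$ and $R'$ that intersect are neighbors, since their vertices have degree at most $3$. The two hexagons then also lie in $F(R')$, so $F(R)=F(R')$ by Lemma~\ref{lem:rigid}(1).
\end{proof}

\subsection*{\S\ A linear isoperimetric inequality}

\begin{definition}
Let $\Xh$ be obtained from $X$ by attaching a cone over each honeycomb $F$. The cone consists of a vertex $c_F$, an edge from $c_F$ to each vertex of $F$, and a triangle over each edge of $F$. The action of $G$ extends to $\Xh$. A \emph{circuit} is an embedded cycle.
\end{definition}

\begin{theorem}
\label{thm:linear}
Each circuit $\gamma$ in $\Xh$ bounds a disc diagram in $\Xh$ with at most $K|\gamma|$ $2$-cells, where $K=27(L+1)^{r+1}+9L$.
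\end{theorem}

\begin{proof}
Replace each passage of $\gamma$ through a vertex $c_F$ by a movable side in $F$ with the same endpoints, and declare the other edges of $\gamma$ to be fixed sides. This gives an $n$-gon with $n\leq|\gamma|$. Since $\gamma$ is embedded, each movable side has distinct endpoints, and different movable sides lie in different honeycombs. Let $D$ be a taut diagram for its equivalence class, and write $\partial D=Q_1\cdots Q_n$. Note that $D$ is nontrivial.

We first show that $|\partial D|\leq9Ln$. Since $b\leq9n$ by \eqref{eq:count}, it suffices to show that each arc $A$ of $\partial D$ has length at most $L$. This is clear if $A$ lies on a $2$-cell or is a fixed side. Otherwise $A$ separates $D$ and is traversed twice by $\partial D$, within movable sides $Q_i$ and $Q_j$. If $i=j$, then $Q_i$ has a closed subpath that crosses $A$, runs around the part of $D$ beyond $A$, and returns. Discarding $A$ and that part contradicts tautness. So $i\neq j$ and $F_i\neq F_j$. The arc $A$ embeds in $X$, as otherwise we could cut a closed subpath out of $A$, and out of both $Q_i$ and $Q_j$, again contradicting tautness. By Lemma~\ref{lem:rigid}(2), its image lies on a hexagon, so $|A|\leq L$.

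We next remove the deep $2$-cells. Take the union of $\partial D$ and the closed shallow $2$-cells, and let $D'$ be its component containing $\partial D$. Since $D'$ is a connected subcomplex of the sphere, each component $U$ of $D-D'$ is an open disc attached along a closed path $\partial U$ in $D'$. On the side facing $U$, each edge of $\partial U$ lies on a $2$-cell that meets $D'$ but is not in $D'$, and is therefore deep. The deep $2$-cells at consecutive edges intersect, so $\partial U$ maps into a single honeycomb $F$ by Lemma~\ref{lem:deep}. Replace $U$ by the cone on $\partial U$, with its apex mapping to $c_F$.

Deep $2$-cells are disjoint from $\partial D$, so each edge of each $\partial U$ has a shallow $2$-cell on its other side. Hence if there are $N$ shallow $2$-cells, these cones contain at most $LN$ triangles in total.

Finally, along each movable side $Q_i$, attach to the outside of the diagram a fan of $|Q_i|$ triangles with apex mapping to $c_{F_i}$. The result is a disc diagram in $\Xh$ bounded by $\gamma$. It has at most $N+LN+9Ln$ $2$-cells, which is at most $K|\gamma|$ by Lemma~\ref{lem:shallow}.
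\end{proof}

\subsection*{\S\ Relative hyperbolicity}

We use Bowditch's definition \cite{Bowditch}.

\begin{definition}
A graph is \emph{fine} if each edge lies in only finitely many circuits of any given length. A group is \emph{hyperbolic relative to} a collection $\mathcal P$ of finitely generated subgroups if it acts on a connected fine hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges, so that $\mathcal P$ represents the conjugacy classes of infinite vertex stabilizers.
\end{definition}

The following standard theorem does not require local finiteness. See \cite[thm~III.H.2.9]{BH}.

\begin{theorem}
\label{thm:gromov}
Let $Y$ be a connected complex whose boundary cycles have bounded length. If there exists $K$ such that each circuit $\gamma$ bounds a disc diagram in $Y$ with at most $K|\gamma|$ $2$-cells, then the $1$-skeleton of $Y$ is hyperbolic.
\end{theorem}

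\begin{theorem}
\label{thm:main}
Let $G$ act properly and cocompactly on the simply-connected strict $\Csix$ complex $X$. There are finitely many orbits of honeycombs, and $G$ is hyperbolic relative to the stabilizers of a set of orbit representatives. Each of these stabilizers is virtually $\Z^2$ and is a maximal virtually abelian subgroup of $G$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the $1$-skeleton of $\Xh$. By Lemma~\ref{lem:stab}, there are finitely many orbits of honeycombs and of edges of $\Gamma$. Edge stabilizers are finite, since every edge has an endpoint in $X$. The infinite vertex stabilizers are the groups $\Stab(c_F)=\Stab(F)$, which are virtually $\Z^2$. By Theorems~\ref{thm:linear} and \ref{thm:gromov}, $\Gamma$ is hyperbolic.

Fineness follows by a standard argument (compare \cite{MP}). Let $\gamma$ be a circuit of length $\ell$ containing an edge $e$. The diagram given by Theorem~\ref{thm:linear} has embedded boundary, so it is homeomorphic to a closed disc. Thus each edge of $\gamma$ is joined to $e$ by a chain of at most $K\ell$ $2$-cells of $\Xh$ in which consecutive members share an edge. Each edge of $\Xh$ lies on finitely many $2$-cells, by Lemma~\ref{lem:stab}. So there are finitely many such chains, and finitely many possibilities for $\gamma$. This proves relative hyperbolicity.

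For maximality, note first that $S=\Stab(F)\cap\Stab(F')$ is finite when $F\neq F'$. Indeed, let $P$ be an embedded path in $X$ from $F$ to $F'$. If $S$ is infinite, then by properness $P$ has infinitely many $S$-translates disjoint from $P$. Joining the ends of $P$ and of such a translate to $c_F$ and $c_{F'}$ gives infinitely many circuits of one length through one edge, contradicting fineness.

Now suppose $\Stab(F)\leq M\leq G$, where $M$ has an abelian normal subgroup $A$ of finite index. For each $a\in A$, the infinite group $A\cap\Stab(F)$ stabilizes both $F$ and $aF$, so $A\leq\Stab(F)$. For each $g\in M$, the infinite group $A$ then stabilizes both $F$ and $gF$. Hence $M=\Stab(F)$.
\end{proof}

\begin{thebibliography}{MuW25}

\bibitem[Bow12]{Bowditch}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH99]{BH}
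M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Els]{Elsner}
T.~Elsner, \emph{Systolic groups with isolated flats}, preprint.

\bibitem[Far98]{Farb}
B.~Farb, \emph{Relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{8} (1998), 810--840.

\bibitem[GeS90]{GerstenShort}
S.~M. Gersten and H.~B. Short, \emph{Small cancellation theory and automatic groups}, Invent. Math. \textbf{102} (1990), 305--334.

\bibitem[GrS18]{GruberSisto}
D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{68} (2018), 2501--2552.

\bibitem[HK05]{HK}
G.~C. Hruska and B.~Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. \textbf{9} (2005), 1501--1538.

\bibitem[IS98]{IS}
S.~V. Ivanov and P.~E. Schupp, \emph{On the hyperbolicity of small cancellation groups and one-relator groups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1851--1894.

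\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MP15]{MP}
E.~Mart\'inez-Pedroza, \emph{A note on fine graphs and homological isoperimetric inequalities}, arXiv:1501.01259.

\bibitem[McW02]{McW}
J.~P. McCammond and D.~T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. \textbf{84} (2002), 599--644.

\bibitem[MuW25]{MunroWise}
Z.~Munro and D.~T. Wise, \emph{Strict $\Csix$ complexes}, arXiv:2505.21029.

\bibitem[OS17]{OS}
A.~Yu. Olshanskii and M.~V. Sapir, \emph{On flat submaps of maps of non-positive curvature}, arXiv:1702.08205.

\bibitem[OP18]{OP}
D.~Osajda and T.~Prytu{\l}a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. \textbf{12} (2018), 1005--1060.

\bibitem[Wis03]{Wise}
D.~T. Wise, \emph{Sixtolic complexes and their fundamental groups}, unpublished manuscript, 2003.

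\end{thebibliography}

\end{document}
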